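\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bq}{\mathbf q}
\title{An exactly projected dipole theory of the $\nu=1$ state\\ with many flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Bosons with $M$ flavors in the Lowest Landau Level at total filling $\nu=1$, keeping the projection which the dipole theory of Pasquier and Haldane discards. When $M\to\infty$, we prove that the Hamiltonian restricted to projected dipole excitations converges to an explicit quadratic one with Landau parameter $F_1=-1$. For a soft core repulsion, the unrestricted time evolution converges as well. The projected Fermi sea has the free dipole structure factor $2k_Fq^3/3\pi$, and a bounded number of excitons does not change this law. The variational optimum has instead $(k_Fq^3/2\pi)[\ln(24k_F^2/q^2)-1]$ and a finite compressibility. The two laws that have recently been opposed to each other thus follow from one microscopic model.
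\end{abstract}

\section{Introduction}

Surface acoustic wave experiments \cite{WIL} show that the half filled Landau level is a metal with a conductivity linear in the wave vector. Halperin, Lee and Read \cite{HLR} explained this by a Fermi sea coupled to a gauge field. In the random phase approximation (RPA) their liquid is compressible, and its projected structure factor behaves as $q^3\ln(1/q)$.

Pasquier and Haldane \cite{PH} gave a description inside the Lowest Landau Level (LLL) for Bosons at $\nu=1$. They mapped the Bosons to Fermionic dipoles and dropped the projection back onto physical states. They found the response of a Fermi liquid multiplied by $q^2$, hence a vanishing compressibility and a $q^3$ structure factor. Read \cite{READ} restored the constraint in a conserving approximation and recovered the RPA behavior. Stern et al.\ \cite{STERN} traced the finite compressibility to the invariance under a shift of all momenta. Dong and Senthil \cite{DS} related the two descriptions through noncommutative field theory. None of these works bounds the error of its approximation.

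Numerical work has reopened the question. Anakru et al.\ \cite{ANA} evaluated projected trial states with up to 900 particles. They found the free dipole value $2k_Fq^3/3\pi$ and no logarithm. Makki, Gattu and Jain \cite{MAK} improved the states by composite Fermion diagonalization \cite{MJ}, with at most three excitons, and still found none.

Here we treat the projection exactly in a limit where all errors can be controlled. We give the Bosons $M$ flavors and let $M\to\infty$ at a fixed number $n$ of dipoles per flavor. The thermodynamic limit $n\to\infty$ is taken afterwards. We prove the following.
\begin{itemize}
\item For contact, Coulomb and similar interactions, composite Fermion diagonalization converges to the RPA, with an explicit mass.
\item For a soft core interaction, the exact dynamics converges to the RPA dynamics, with no variational restriction.
\item The projected Fermi sea obeys the $q^3$ law. The logarithm appears in the variational optimum, and it requires an unbounded number of excitons.
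\end{itemize}
The form of the RPA response is due to \cite{HLR,READ}. What is new is its derivation from an LLL Hamiltonian with the exact projection, and the proof that the trial state and the optimum obey different laws. We prove no such statement for $M=1$ or for electrons.

The next section defines the model, takes the limit and derives the response.

\section{The Microscopic Model}

\subsection{Motivation}

With $M$ flavors at total filling one, each Fermi sea has $k_F^2\simeq2/M$ in units $l=\hbar=1$. The case $M=2$ was studied in \cite{WJ,DS}. For large $M$ the dipoles are much shorter than the magnetic length, although their total density is not small.

The difficulty is that the projection is an average over $SU(N)$, where $N=nM$ is the number of particles. We shall trade it for an average over $SU(n)$, which stays finite dimensional in the limit. The Fermi sea then becomes the spin texture
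\begin{equation}
z_0(x)=n^{-1/2}\,(e^{ia\cdot x})_{a\in\cF}\label{TEX}
\end{equation}
of an $SU(n)$ quantum Hall ferromagnet \cite{SON,ARO}, with one spin component for each momentum $a$ of the sea $\cF$. The average becomes a Laplace integral. The idea of extracting an RPA from Gaussian overlaps of determinants goes back to Jancovici and Schiff \cite{JS}.

\subsection{General Formalism}

We use a square torus with $N=nM$ flux quanta and $N$ Bosons $b^+_{i\alpha}$, where $i\le N$ and $\alpha\le M$. A vector $p\in\mathbb Z^2$ stands for the wave vector $\mathbf p=(2\pi/N)^{1/2}p$. The magnetic translations are $N\times N$ matrices with
\[
T_pT_{p'}=e^{i\pi p\times p'/N}T_{p+p'},\qquad T_p^+=T_{-p},\qquad \Tr T_p=0\ \ (p\notin N\mathbb Z^2).
\]
The guiding center density is $\rho_q=\sum(T_q)_{ij}b^+_{i\alpha}b_{j\alpha}$, and $S(q)=\langle\rho_q\rho_{-q}\rangle/N$ is the structure factor. The Hamiltonian and the energy of one dipole \cite{KH} are
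\begin{equation}
H=\frac12\sum_{q\neq0}w_q\,\rho_q\rho_{-q},\qquad
\varepsilon_N(p)=\sum_qw_q\Big(1-\cos\frac{2\pi\,q\times p}{N}\Big),
\end{equation}
with $q$ taken modulo $N$. The Fermi sea is $\cF=\{a\in\mathbb Z^2:|a|\le\kappa\}$. We set $n=|\cF|$ and $k_F=(2\pi/N)^{1/2}\kappa$.

We consider two kinds of interaction, and write $e_0=\pi/m$.

\medskip\noindent
(A) \emph{A fixed potential.} Here $w_q$ is $V(\bq)e^{-\bq^2/2}/2\pi N$ summed over the class of $q$. The potential $V$ is isotropic, continuous away from $0$ and bounded by $C(1+|\bq|^{-1})$. We assume that
\begin{equation}
\frac1m=\frac12\int\frac{d^2\bq}{(2\pi)^2}\,\bq^2\,V(\bq)\,e^{-\bq^2/2}
\end{equation}
is positive. This includes the contact and Coulomb repulsions.

\medskip\noindent
(B) \emph{A soft core.} Two guiding centers at distance $r$ have the energy $(r_0^2-r^2)_+/2m$. The radius is $r_0=(2\pi/N)^{1/2}\Lambda$ with $\Lambda\ge2\kappa$ fixed, so it is a fixed multiple of the dipole length. Explicitly,
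\[
w_q=e_0N^{-3}\sum_p(\Lambda^2-p^2)_+\cos(2\pi\,p\times q/N).
\]

In both cases
\begin{equation}
\sum|w_q|\le C,\quad \max|w_q|\to0,\quad N|\varepsilon_N(p)|\le Cp^2,\quad N\varepsilon_N(p)\to e(p),\label{HYP}
\end{equation}
with $e(p)=e_0p^2$ for (A) and $e(p)=e_0\min(p^2,\Lambda^2)$ for (B). Constants may depend on $\kappa$, on the interaction and on the finite set of momenta in use, but never on $M$.

The dipoles of \cite{PH} are Fermions $\chi^+_{ij\alpha}$, where $j$ labels a vortex orbital. The projection onto physical states antisymmetrizes the vortex indices:
\[
\chi^+_{i_1j_1\alpha_1}\cdots\chi^+_{i_Nj_N\alpha_N}|0\rangle\ \mapsto\ \epsilon_{j_1\dots j_N}\,b^+_{i_1\alpha_1}\cdots b^+_{i_N\alpha_N}|0\rangle .
\]
A dipole orbital is an $N\times N$ matrix, and the plane waves are the $T_p$. If every flavor fills the orbitals $F_a$, $a\in\cF$, the projected state is
\begin{equation}
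\Psi[F]=\det\Big(\sum_ib^+_{i\alpha}(F_a)_{ij}\Big)_{(a\alpha),\,j}|0\rangle .\label{DET}
\end{equation}
For $G\in GL(N)$ and $U\in GL(n)$ it obeys
\begin{equation}
\Psi[FG]=\det G\;\Psi[F],\qquad \Psi[UF]=(\det U)^M\,\Psi[F].\label{INV}
\end{equation}

Stack the matrices $n^{-1/2}F_a$ into a map $Z:\mathbb C^N\to\mathbb C^n\otimes\mathbb C^N$. Let $|Z\rangle$ be the Slater determinant of its $N$ columns, a state of Fermions with $n$ spin components at $\nu=1$. For every polynomial $O$ in the densities,
\begin{equation}
\langle\Psi[F]|O|\Psi[F']\rangle=C_{n,M}\int_{SU(n)}dU\;\langle Z|\,O\,U\,|Z'\rangle,\qquad C_{n,M}>0.\label{DUAL}
\end{equation}
On the right, $\rho_q$ is the second quantized form of $1\otimes T_q$. This identity is exact for all $n$ and $M$.

To establish (\ref{DUAL}), expand (\ref{DET}) by the Cauchy--Binet formula. This gives $\Psi[F]=\mathcal J|Z\rangle$ for a nonzero linear map $\mathcal J$. The map intertwines the actions of $U(N)$. By (\ref{INV}) it vanishes on the orthogonal complement of the $SU(n)$ singlets. Skew Howe duality \cite{HOWE} states that
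\[
\textstyle\bigwedge^N(\mathbb C^n\otimes\mathbb C^N)=\bigoplus_{|\lambda|=N}V^{U(n)}_\lambda\otimes V^{U(N)}_{\lambda'},
\]
where $\lambda'$ is the transposed diagram. The singlets are the single term $\lambda=(M^n)$, which is irreducible under $U(N)$. By Schur's lemma, $\mathcal J^+\mathcal J$ is a positive multiple of the singlet projector $\int dU\,U$. This proves (\ref{DUAL}).

We now introduce the excitons. For $q\ne0$ let
\[
P_q=\{a\in\cF:a+q\notin\cF\},\qquad \mathfrak h_q=\Big\{\xi_q\in\mathbb C^{P_q}:\ \sum_a\xi_{qa}=0\Big\}.
\]
For $\xi$ with finitely many components $\xi_q\in\mathfrak h_q$, set
\begin{equation}
F_a=T_a\Big(1+\sum_q\eta_{qa}T_q\Big),\qquad \eta=\frac{\xi}{\sqrt M},\qquad \Psi(\xi)=\frac{\Psi[F]}{\|\Psi[T]\|}.
\end{equation}
The directions left out of $\mathfrak h_q$ are tangent to the symmetries (\ref{INV}).

Let $\cB$ be the Bosonic Fock space over $\bigoplus_q\mathfrak h_q$, with annihilators $\beta_{qa}$ projected on $\mathfrak h_q$. Let $\cB_0$ consist of the states with finitely many excitons in finitely many modes. We define a linear map $I$ from $\cB_0$ to physical states by matching Taylor coefficients in
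\[
I\,e^{\xi\cdot\beta^+}|0\rangle=\Psi(\xi).
\]
Thus $I|0\rangle$ is the projected Fermi sea. Up to a phase, $\beta^+_{qa}$ moves one dipole from $a$ to $a+q$ before projection, symmetrically in the flavors. Diagonalizing $H$ among the states $I\phi$ is composite Fermion diagonalization.

\subsection{The limit of many flavors}

Define
\begin{align}
\vec J_q&=\sum_aa\,(\beta_{qa}+\beta^+_{-q,a}),\qquad R_q=\frac{2\pi i}{\sqrt n}\;q\times\vec J_{-q},\\
\cH_q&=\sum_{k=\pm q}\sum_a\omega_{ka}\,\beta^+_{ka}\beta_{ka}\;-\;g:\!\vec J_q\cdot\vec J_{-q}\!:\,,\label{HQ}
\end{align}
where $\omega_{qa}=e_0(|a+q|^2-|a|^2)$ is positive on $P_q$, and $g=2e_0/n$. In physical units the last term of (\ref{HQ}) is minus the squared momentum density divided by twice the mass density. This is the Landau interaction with $F_1=-1$. Let $E$ be the mean energy of the projected Fermi sea.

\medskip\noindent
{\bf Theorem 1.} {\it For (A) and (B), and for $\phi,\phi'\in\cB_0$, as $M\to\infty$,
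\begin{gather*}
\langle I\phi|I\phi'\rangle\to\langle\phi|\phi'\rangle,\qquad
\langle I\phi|\sqrt N\rho_q|I\phi'\rangle\to\langle\phi|R_q|\phi'\rangle,\\
\langle I\phi|N(H-E)|I\phi'\rangle\to\langle\phi|\cH|\phi'\rangle .
\end{gather*}
The form $\cH$ is a sum of normal ordered quadratic blocks, one for each pair $\pm q$. The block equals $\cH_q$ for every $q$ in case (A), and for $|q|\le\Lambda-2\kappa$ in case (B).}

\medskip
By Cauchy's formula it suffices to prove convergence of the matrix elements between $\Psi(\xi)$ and $\Psi(\xi')$. The convergence must be uniform for bounded $\xi,\xi'$ supported on a fixed finite set of momenta. We use (\ref{DUAL}), and write $Z=Z_0+\delta$, $Z'=Z_0+\delta'$ and $\tau=\Tr/N$.

\paragraph{The overlap.}
We have $\langle Z|U|Z'\rangle=\det B$ with $B=Z^+UZ'$. For large $N$, the definition of $\mathfrak h_q$ gives
\[
Z_0^+Z_0=1,\qquad Z_0^+\delta=0,\qquad \tau(Z_0^+X\delta)=0
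\]
for every $n\times n$ matrix $X$. Put $U=e^X$ with $X\in su(n)$. Expanding the logarithm gives
\begin{equation}
\tau\ln B=\frac{\bar\eta\cdot\eta'}{n}-Q_N(X)+O\big((|\eta|+|\eta'|+|X|)^3\big)\label{LOG}
\end{equation}
uniformly in $N$, where $Q_N(X)=\frac12\tau\big(Z_0^+X^+(1-Z_0Z_0^+)XZ_0\big)$.

As $N\to\infty$, $T_p$ becomes the function $e^{ip\cdot x}$ on $[0,2\pi]^2$, and $\tau$ becomes the average $\int$ over $x$. Hence $Q_N\to Q=\frac12\int|(1-z_0z_0^+)Xz_0|^2$. If $Q(X)=0$, every $z_0(x)$ is an eigenvector of $X$. The eigenvalue is continuous in $x$, hence constant, and the $z_0(x)$ span $\mathbb C^n$. So $Q$ is positive definite on matrices modulo scalars.

Let $d$ be the distance from $U$ to the center of $SU(n)$. At $\eta=\eta'=0$ we have $\tau(B^+B)=1-2Q_N(U)\le1-cd^2$. The terms linear in $\eta,\eta'$ vanish for central $U$, so they are $O(dN^{-1/2})$. The remaining terms are $O(1/N)$. Since $|\det B|^2\le\exp(\Tr B^+B-N)$, we obtain
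\begin{equation}
|\det B|\le Ce^{-cNd^2}.\label{TAIL}
\end{equation}
A product of two one body operators $A,A'$ is inserted by applying $\partial_s\partial_t$ to $\det(Z^+e^{sA}e^{tA'}UZ')$. Cauchy's formula on $|s|=|t|=1/N$ then gives (\ref{TAIL}) with an extra factor $N^2$. Central elements act trivially because $n$ divides $N$. Only a fixed small neighborhood of $U=1$ therefore matters.

\paragraph{The energy kernel.}
In that neighborhood let $\gamma=UZ'B^{-1}Z^+$, so that $\gamma^2=\gamma$. Wick's theorem gives
\begin{equation}
\frac{\langle Z|HU|Z'\rangle}{\langle Z|U|Z'\rangle}=\frac12\sum_qw_q\Big[\Tr(T_q\gamma)\Tr(T_{-q}\gamma)+\Tr\big((\gamma-T_q\gamma T_{-q})\gamma\big)\Big].\label{WICK}
\end{equation}
Regard all operators as series $\sum_{p\in\mathbb Z^2}y_pT_p$ with the norm $\|y\|=\sum(1+|p|)^3|y_p|$. This norm is submultiplicative. On a fixed complex polydisc in $(\bar\eta,\eta',X)$ we have $\|B-1\|\le1/2$. The Neumann series for $B^{-1}$ shows that $\|\gamma\|\le C$. It also shows that each coefficient $\gamma_p$ tends to the Fourier coefficient $\sigma_p$ of
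\[
\sigma=\frac{z'z^+}{z^+z'},\qquad z_a=\frac{e^{ia\cdot x}}{\sqrt n}\Big(1+\sum_q\eta_{qa}e^{iq\cdot x}\Big).
\]
Here $z'$ is built in the same way from $\eta'$ and multiplied by $U$.

Let $\tr$ denote the trace over spin. Then $\tr\gamma-1=\sum_a[(UZ')_aB^{-1},Z_a^+]$. The coefficients of a commutator satisfy $\sum_p|[y,y']_p|\le2\pi\|y\|\|y'\|/N$. Therefore
\begin{equation}
\sum_{q\ne0}|\Tr(T_q\gamma)|\le C.\label{HART}
\end{equation}
By (\ref{HYP}), the first term of (\ref{WICK}) tends to zero. The second term equals
\[
\frac12\sum_{p,p'}\varepsilon_N(p)\,\tr(\gamma_p\gamma_{p'})\Tr(T_pT_{p'}).
\]
The terms with $p+p'\in N\mathbb Z^2\setminus\{0\}$ contribute $O(1/N)$, because $\|\gamma\|\le C$. So (\ref{WICK}) is holomorphic and uniformly bounded on the polydisc. It converges, with its Taylor coefficients, to $\frac12\sum_pe(p)\tr(\sigma_p\sigma_{-p})$.

\paragraph{Linear terms.}
Let $\mu$ be a traceless diagonal spin matrix. Its second quantized form annihilates singlets, so we may subtract it from $H$ in (\ref{DUAL}). This subtracts $\Tr(\mu\gamma)$ from (\ref{WICK}). Call the result $h_N$.

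A translation $T_s$, combined with the spin matrix $\mathrm{diag}(e^{-2\pi is\times a/N})$, leaves $h_N$ invariant. It multiplies $\eta_{qa}$ by $e^{2\pi is\times q/N}$, and $X_{ab}$ by a phase which is nontrivial for some $s$ if $a\ne b$. Hence the only linear terms of $h_N$ are those in the $X_{aa}$. The linear term of $\Tr(\mu\gamma)$ is $M\sum_a\mu_aX_{aa}$. We can therefore choose $\mu=O(1/N)$ so that $h_N$ has no linear term, and $N\mu$ converges.

\paragraph{Quadratic terms.}
For $e(p)=e_0p^2$, the limit of (\ref{WICK}) is
\[
e_0\int\Big[\frac{\nabla z^+\cdot\nabla z'}{z^+z'}-\frac{(\nabla z^+z')\cdot(z^+\nabla z')}{(z^+z')^2}\Big].
\]
Since $\sum_{\cF}a=0$, its linear term in a traceless diagonal $X$ is $(e_0/n)\sum a^2X_{aa}$. So $N\mu$ tends to the traceless part of $e_0D$, where $D=\mathrm{diag}(a^2)$. The limit $h$ of $h_N$ is then given by
\begin{equation}
h-h(0)=e_0\int\Big[\frac{\nabla z^+\cdot\nabla z'-z^+Dz'}{z^+z'}-\frac{(\nabla z^+z')\cdot(z^+\nabla z')}{(z^+z')^2}\Big].\label{HLIM}
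\end{equation}
At $X=0$, the function $z^+z'$ has no first order term. To first order,
\[
-i\,z^+\nabla z'=i\,\nabla z^+z'=\frac1n\sum_qe^{iq\cdot x}\sum_aa\,(\eta'_{qa}+\bar\eta_{-q,a}).
\]
Insert this in (\ref{HLIM}) and use $\eta=\xi/\sqrt M$. The second order part of $Nh$ at $X=0$ is then the sum of the blocks (\ref{HQ}), with $\beta^+$ replaced by $\bar\xi$ and $\beta$ by $\xi'$.

In case (B), translation invariance again splits the second order part into blocks. The matrix $\sigma$ has only momenta $|p|\le2\kappa$ at zeroth order, and $|p|\le|q|+2\kappa$ at first order in $\eta_{\pm q}$. So the limit of $N\mu$ is unchanged, and so is every block with $|q|+2\kappa\le\Lambda$.

\paragraph{The integral.}
Put $X=Y/\sqrt N$. By (\ref{LOG}), $\det B\to e^{\bar\xi\cdot\xi'-Q(Y)}$. Since $h_N$ has no linear term, $N(h_N-h_N(0))$ is bounded by $C(1+|Y|^2)$. It converges to the second order part of $h$, evaluated at $(\bar\xi,\xi',Y)$. By (\ref{TAIL}), dominated convergence applies.

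The overlap of $\Psi(\xi)$ and $\Psi(\xi')$ thus tends to $e^{\bar\xi\cdot\xi'}$. In the energy, the terms linear in $Y$ integrate to zero. The terms quadratic in $Y$ give a constant, which is removed by subtracting $E$. This proves the statements on the overlap and on $\cH$.

The kernel of $\rho_q$ is $\Tr(T_q\gamma)$. It is bounded by (\ref{HART}) and vanishes at the origin. Its linear part at $X=0$ is
\[
M\sum_a\big(e^{2\pi i\,q\times a/N}-1\big)(\eta'_{-q,a}+\bar\eta_{qa}).
\]
After multiplication by $\sqrt N$, this tends to the symbol of $R_q$. The same integration completes the proof of Theorem 1.

\subsection{Time evolution}

Convergence of matrix elements does not prevent an operator from leading out of the trial space. We now exclude this.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\phi\in\cB_0$. For (A) and (B),
\[
\|\sqrt N\rho_qI\phi-IR_q\phi\|\to0 .
\]
For (B), $\cH$ maps $\cB_0$ to itself, is essentially self-adjoint there, and
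\[
\|N(H-E)I\phi-I\cH\phi\|\to0 .
\]
In case (B), the expectation in $I\phi$ of any finite product of the unitaries $e^{-itN(H-E)}$ and $e^{i\lambda\sqrt N(\rho_q+\rho_{-q})}$ converges. The limit is the expectation in $\phi$ of the same product of $e^{-it\cH}$ and $e^{i\lambda(R_q+R_{-q})}$.}

\medskip
To establish this, let $\mathcal D(K,r)$ be the span of the derivatives of $\Psi[F]$ at $F=T$ of order at most $r$. The allowed directions are the variations of one $F_a$ by $T_aT_q$ with $|q|\le K$. We claim that $\mathcal D(K,r)\subset I\mathcal W$ for a finite dimensional space $\mathcal W\subset\cB_0$ independent of $M$.

Every such direction is the sum of a vector of $\mathfrak h_q$ and of values at $F=T$ of linear vector fields $LF=XF$ or $LF=FT_q$. Indeed, the first fields supply the components with $a+q\in\cF$, and the second supply the constant vector. By (\ref{INV}), $\partial\Psi(F)[LF]$ is a constant multiple of $\Psi[F]$. Differentiate this identity $r-1$ times at $F=T$. It expresses any derivative of order $r$ containing the direction $LT$ through derivatives of order $r-1$. Their directions have momenta at most $2K+2\kappa$. The claim follows by induction on $r$.

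The density acts on $\Psi[F]$ as the derivative along $T_qF$. So it maps $\mathcal D(K,r)$ into $\mathcal D(K+|q|,r+1)$.

For $H$ we use the Fermionic side of (\ref{DUAL}). The operator which exchanges two orbitals is $\mathcal P=N^{-1}\sum_qT_q\otimes T_{-q}$. Multiplying out gives, in case (B),
\[
\sum_qw_q\,T_q\otimes T_{-q}=\frac{e_0}{N^2}\sum_p(\Lambda^2-p^2)_+\,(T_p\otimes T_{-p})\,\mathcal P .
\]
On Fermions, $\mathcal P$ is minus the exchange of spins. Hence
\[
H=\text{const}-\frac{e_0}{2N^2}\sum_p(\Lambda^2-p^2)_+\sum_{a,b}S^{ab}_pS^{ba}_{-p},
\]
where $S^{ab}_p$ is the second quantized form of $|a\rangle\langle b|\otimes T_p$. Each $S^{ab}_p$ differentiates $|Z\rangle$ along a linear vector field, and $|p|\le\Lambda$. So $H$ maps $\mathcal D(K,r)$ into $\mathcal D(K',r+2)$ with $K'$ independent of $M$.

Let $A_M$ denote $\sqrt N\rho_q$, or $N(H-E)$ in case (B). We have shown that $A_MI\phi=I\psi_M$ with $\psi_M$ in a fixed finite dimensional space. By Theorem 1, the Gram matrix of $I$ on this space tends to the identity and all matrix elements converge. So $\psi_M$ converges, and its limit is $R_q\phi$ or $\cH\phi$. This proves both norm estimates.

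In particular $\cH|0\rangle\in\cB_0$, so only finitely many blocks create pairs. Every vector of $\cB_0$ is then an analytic vector of $\cH$, and also of $R_q+R_{-q}$. Nelson's theorem \cite{RS} gives essential self-adjointness.

The last statement is the Trotter--Kurtz theorem \cite{KURTZ}. If self-adjoint operators converge on a core of the limit $A$, through asymptotically isometric maps, then their unitary groups converge strongly. Here the resolvents converge because $(A\pm i)\cB_0$ is dense. Products of strongly convergent unitaries converge, and this ends the proof.

\subsection{Structure factor and linear response}

In this section $M\to\infty$ is taken first. The ratios $S/k_F|\bq|^3$ and $\chi/m\bq^2$ below have finite limits. In case (B) we take $\Lambda\ge|q|+2\kappa$.

\paragraph{The projected Fermi sea.}
By Theorem 2, $N^2S(q)\to\|R_{-q}\phi\|^2$ in the state $I\phi$, for normalized $\phi$. The set $\cF\setminus P_q$ is invariant under $a\mapsto-a-q$, so $\sum_{P_q}q\times a=0$. The vector $(q\times a)_{a\in P_q}$ therefore already lies in $\mathfrak h_q$. For the Fermi sea we get
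\begin{equation}
S_0(q)\simeq\frac1n\sum_{a\in P_q}(\bq\times\mathbf a)^2
\ \xrightarrow[\kappa\to\infty]{}\
\frac{2k_F}{3\pi}|\bq|^3\Big(1+O\big(\bq^2/k_F^2\big)\Big).\label{S0}
\end{equation}
The first expression is the structure factor of free dipoles. Thus the exact projection does not change the result of \cite{PH} for this state.

The operator $R_{-q}$ is the sum of one annihilator in $\mathfrak h_q$ and one creator in $\mathfrak h_{-q}$. Both have the squared norm $\|R_{-q}|0\rangle\|^2$. The triangle inequality gives $|\sqrt{S/S_0}-1|\le\sqrt{2\mathcal N_q}$, where $\mathcal N_q$ is the mean number of excitons with momenta $\pm q$. For any state with at most $r$ excitons on average, it follows that
\begin{equation}
\sum_{\{\pm q\}:\,S_0(q)>0}\Big(\sqrt{S(q)/S_0(q)}-1\Big)^2\le2r.\label{FEW}
\end{equation}
This bound is independent of $\kappa$. The number of momenta with $|\bq|<2k_F$ grows like $n$. At fixed $r$, the law (\ref{S0}) therefore survives at all but a vanishing fraction of them.

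\paragraph{Solution of one block.}
Set $u_a=\xi_{qa}$, $v_a=\bar\xi_{-q,-a}$ and $p_a=u_a-v_a$, so that $\sum p_a=0$. The symbol of $\cH_q$ is
\[
\frac12\sum_a\omega_{qa}|u_a+v_a|^2+\frac12\sum_a\omega_{qa}|p_a|^2-g\Big|\sum_aa\,p_a\Big|^2 .
\]
Let $d_a=(a+q/2)\cdot q/|q|$. Then $\omega_{qa}=2e_0|q|d_a$, and the symmetry used above gives $\sum_{P_q}d_a=n|q|/2$. The longitudinal part of the last term is $g|\sum d_ap_a|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
g\Big|\sum d_ap_a\Big|^2\le\frac12\sum\omega_{qa}|p_a|^2 .\label{CS}
\end{equation}
Equality requires $p_a$ to be constant, which $\sum p_a=0$ excludes unless $p=0$.

Now take $q=(Q,0)$. The modes even and odd under $a_y\mapsto-a_y$ decouple. The even modes are stable by (\ref{CS}). The density involves only $J=J_q^y$, which is odd, and the odd modes are unconstrained.

We have $[J,J^+]=0$. For $g=0$ the response function is $\Pi(t)=i[J(t),J^+]=\sum2a_y^2\sin\omega_{qa}t$. For $g\ne0$, Heisenberg's equation reads
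\[
J(t)=J(t)\big|_{g=0}+g\int_0^t\Pi(t-t')J(t')\,dt' .
\]
The Laplace transform of the response is therefore $\hat\Pi/(1-g\hat\Pi)$. At the Laplace variable $2e_0Q\kappa s$,
\begin{equation}
g\hat\Pi=\Phi_\kappa(s)=\frac2{nQ}\sum_{a\in P_q}\frac{a_y^2\,d_a}{d_a^2+\kappa^2s^2}.\label{PHIK}
\end{equation}
The symbol of the block is positive definite exactly when $\Phi_\kappa(0)<1$.

Assume this condition. Then $\cH_q$ has a unique gapped ground state, and its form norm is equivalent to that of the exciton number. Diagonalize $H$ among the states with at most $r$ excitons of momenta $\pm q$, and let $M\to\infty$ and then $r\to\infty$. By Theorem 1 and the Rayleigh--Ritz principle, the lowest state converges to this ground state in the form norm. By Theorem 2 its structure factor converges too.

The spectral representation gives $\langle JJ^+\rangle$ as $1/\pi$ times the integral of $\hat\Pi/(1-g\hat\Pi)$ over the Laplace variable. In physical units, the density response per particle at imaginary frequency $\Omega$ and the optimal structure factor are
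\begin{equation}
\chi(\bq,i\Omega)=m\bq^2\,\frac{\Phi_\kappa(s)}{1-\Phi_\kappa(s)},\qquad
S(q)=\frac{k_F|\bq|^3}{\pi}\int_0^\infty\frac{\Phi_\kappa\,ds}{1-\Phi_\kappa},\label{RESP}
\end{equation}
where $s=m\Omega/k_F|\bq|$.

In case (A), $\chi$ is the response within the trial space. In case (B), Theorem 2 makes it the response of the full Hamiltonian. After a pulse of external potential applied to the Fermi sea, the density has a Gaussian limit law whose mean is governed by $\chi$.

\paragraph{The thermodynamic limit.}
Let $\kappa\to\infty$ with $Q/2\kappa\to\zeta=|\bq|/2k_F\in(0,1)$. Then (\ref{PHIK}) is a Riemann sum. At $s=0$ we must control the small denominators. For $\frac12\le d\le\epsilon\kappa$, the column $d_a=d$ contains at most $Cd+2$ points of $P_q$. These columns contribute $O(\epsilon+\ln\kappa/\kappa)$. So for all $s\ge0$,
\[
\Phi_\kappa(s)\to\Phi(s)=\frac1{\pi\zeta}\,\mathrm{Re}\int_{x^2+y^2<1}\frac{y^2\,dx\,dy}{x+\zeta+is}.
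\]
We have added the Pauli blocked region, whose contribution cancels by symmetry. At $s=0$ the integral is a principal value.

Write $\zeta+is=(w+w^{-1})/2$ with $|w|=e^{-t}\le1$. The generating function of the Chebyshev polynomials of the second kind gives the value $\pi(3w-w^3)/6$ for the integral. Hence
\begin{equation}
\Phi=e^{-2t}-c\,\frac{e^{-3t}}{\cosh^3t},\qquad s=\sinh t\,\sqrt{1-\frac{\zeta^2}{\cosh^2t}},\qquad c=\frac{2\zeta^2}{3}=\frac{\bq^2}{6k_F^2}.\label{PHI}
\end{equation}
In particular $\Phi(0)=1-c<1$, so the block is stable for all large $\kappa$. Since $\Phi_\kappa(s)\le\min(\Phi_\kappa(0),C/s^2)$, we may pass to the limit in (\ref{RESP}). The static response is
\begin{equation}
\chi(\bq,0)=m\,(6k_F^2-\bq^2),\qquad 0<|\bq|<2k_F .\label{CHI}
\end{equation}
It stays finite as $\bq\to0$. The result of \cite{PH} has the magnitude $m\bq^2/(1+F_1)$ in our normalization. Its factor $\bq^2$ is cancelled because the denominator is $(1-\Phi)/\Phi\simeq\bq^2/6k_F^2$. For small $s$ and $\zeta$ we have $1-\Phi\simeq2s+c$, which gives an overdamped mode of rate $|\bq|^3/12mk_F$.

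It remains to evaluate $S$ for small $\zeta$. Uniformly in $t$, and up to factors $1+O(c)$, equation (\ref{PHI}) gives
\[
\Phi\simeq e^{-2t},\qquad 1-\Phi\simeq1-(1-c)e^{-2t},\qquad ds\simeq\cosh t\,dt .
\]
With $y=e^{-t}$ we obtain
\[
\int_0^\infty\frac{\Phi\,ds}{1-\Phi}=\frac{1+O(c)}2\int_0^1\frac{(1+y^2)\,dy}{1-(1-c)y^2}=\frac12\Big(\ln\frac4c-1\Big)+O(c\,|\ln c|).
\]
The optimal state therefore has
\begin{equation}
S(q)=\frac{k_F|\bq|^3}{2\pi}\Big[\ln\frac{24k_F^2}{\bq^2}-1+O\big(\zeta^2|\ln\zeta|\big)\Big].\label{SLOG}
\end{equation}
Comparison with (\ref{S0}) shows that it contains at least of order $\ln(1/\zeta)$ excitons of momenta $\pm q$.

\paragraph{The other blocks.}
At finite $\kappa$, shell effects can make some blocks unstable. For instance $\Phi_\kappa(0)=8/5$ for $\kappa=Q=1$. This affects neither Theorems 1 and 2 nor the block solved above, since the blocks decouple.

In case (A) the instabilities can also be removed. The symbol shows that all blocks with $|q|\ge4\kappa$ are stable. By (\ref{CS}), each of the others is positive on the subspace $q\times\vec J_q=0$. Add a repulsion $u\,\rho_q\rho_{-q}$ to $H$ at the finitely many unstable momenta. By Theorem 2 this adds $uR_qR_{-q}$ to $\cH$, which makes these blocks positive for large $u$. Then (\ref{SLOG}) also holds for the optimum over any finite set of momenta containing $\pm q$.

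\subsection{Conclusion}

For many flavors, the dipole construction can be carried through with its exact projection. The projection removes one exciton mode at each momentum, and the Hamiltonian supplies the interaction $F_1=-1$. The projected Fermi sea has the free dipole structure factor (\ref{S0}). The optimal state has the logarithm (\ref{SLOG}), with the prefactor predicted in \cite{HLR} for short range forces, and the finite compressibility (\ref{CHI}). A fixed Coulomb potential acts as a short range one in this limit, because its direct term drops out of (\ref{WICK}).

The bound (\ref{FEW}) shows that, in this model, a calculation with few excitons cannot detect the logarithm in a large system. It offers an explanation of the findings of \cite{ANA,MAK}. It does not prove one, since those calculations have one flavor.

The results have three limitations. First, we take $M\to\infty$ before the thermodynamic limit. We say nothing about the opposite order, where the large $M$ expansion is known to be singular \cite{LEE}, or about a divergence of the mass. Second, for a fixed potential our statements are variational, and the exact dynamics is obtained only for the soft core. Third, we have not shown that the absolute ground state lies near the Fermi sea.

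\begin{thebibliography}{99}
\bibitem{WIL} R.~L.~Willett et al., Phys. Rev. Lett. {\bf 65} (1990) 112.
\bibitem{HLR} B.~I.~Halperin, P.~A.~Lee and N.~Read, Phys. Rev. B {\bf 47} (1993) 7312.
\bibitem{PH} V.~Pasquier and F.~D.~M.~Haldane, Nucl. Phys. B {\bf 516} (1998) 719.
\bibitem{READ} N.~Read, Phys. Rev. B {\bf 58} (1998) 16262.
\bibitem{STERN} A.~Stern, B.~I.~Halperin, F.~von Oppen and S.~H.~Simon, Phys. Rev. B {\bf 59} (1999) 12547.
\bibitem{DS} Z.~Dong and T.~Senthil, Phys. Rev. B {\bf 102} (2020) 205126.
\bibitem{ANA} A.~Anakru, M.~Gattu, A.~C.~Balram, X.-C.~Wu, P.~Kumar, Z.~Bi and J.~K.~Jain, Phys. Rev. Lett. {\bf 135} (2025) 246503.
\bibitem{MAK} A.~A.~Makki, M.~Gattu and J.~K.~Jain, arXiv:2608.19604.
\bibitem{MJ} S.~S.~Mandal and J.~K.~Jain, Phys. Rev. B {\bf 66} (2002) 155302.
\bibitem{WJ} Y.-H.~Wu and J.~K.~Jain, Phys. Rev. A {\bf 91} (2015) 063623.
\bibitem{SON} S.~L.~Sondhi, A.~Karlhede, S.~A.~Kivelson and E.~H.~Rezayi, Phys. Rev. B {\bf 47} (1993) 16419.
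\bibitem{ARO} D.~P.~Arovas, A.~Karlhede and D.~Lillieh\"o\"ok, Phys. Rev. B {\bf 59} (1999) 13147.
\bibitem{JS} B.~Jancovici and D.~H.~Schiff, Nucl. Phys. {\bf 58} (1964) 678.
\bibitem{KH} C.~Kallin and B.~I.~Halperin, Phys. Rev. B {\bf 30} (1984) 5655.
\bibitem{HOWE} R.~Howe, {\it Perspectives on invariant theory}, Israel Math. Conf. Proc. {\bf 8} (1995) 1.
\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press (1975), Theorem X.39.
\bibitem{KURTZ} T.~G.~Kurtz, J. Funct. Anal. {\bf 3} (1969) 354.
\bibitem{LEE} S.-S.~Lee, Phys. Rev. B {\bf 80} (2009) 165102.
\end{thebibliography}
\end{document}
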